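# The Chern–Osserman inequality from intrinsic parallel sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that a complete minimal surface in Euclidean or hyperbolic space with square-integrable second fundamental form has finite topological type, has finite density at infinity, and satisfies the Chern–Osserman inequality. We compare two elementary differential inequalities for the area of the intrinsic neighbourhoods of a finite set. No curvature estimate is used, and properness is a consequence rather than an input. The same proof works in every Cartan–Hadamard manifold.

## 1. Introduction

Fix $b=-\kappa^2\le 0$ with $\kappa\ge0$. Let $V(t)$ be the area of a disc of radius $t$ in the plane of constant curvature $b$. Thus $V(t)=\pi t^2$ if $b=0$, and $V(t)=2\pi\kappa^{-2}(\cosh\kappa t-1)$ if $b<0$. In both cases
$$V''+bV=2\pi. \tag{1}$$

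Throughout, $\varphi:P\to N$ is a minimal immersion of a connected surface without boundary, complete in the induced metric and not necessarily orientable. Its Gauss curvature is $K$ and its second fundamental form is $B$. For a point $o\in N$ put
$$r=\operatorname{dist}_N(o,\cdot),\qquad D_t=\{x\in P: r(\varphi(x))<t\},\qquad \Theta=\sup_{t>0}\frac{|D_t|}{V(t)},$$
where $|\cdot|$ denotes area in $P$. We also write $r$ for $r\circ\varphi$. The main theorem of Gimeno and Palmer [GP] is the following.

**Theorem A.** *Let $N$ be $\mathbb R^n$ (with $b=0$) or $\mathbb H^n(b)$, and suppose $\int_P|B|^2<\infty$. Then $P$ has finite topological type, $\Theta<\infty$, and*
$$-\chi(P)\le \frac1{4\pi}\int_P|B|^2-\Theta .$$

### Previous results

In $\mathbb R^n$ the theorem goes back to Chern–Osserman [CO] and Jorge–Meeks [JM], and equality holds; see also Anderson [A2]. Chen and Yang [CY] extend the equality to properly immersed surfaces that need not be minimal. Another route in $\mathbb R^n$ combines the intrinsic theorems of Huber [Hu] and Shiohama [S] with Florit-Simon's recent equivalence of intrinsic and extrinsic area bounds [FS].

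In $\mathbb H^n(b)$, properness and finite topology are due to de Oliveira [O], and the density bound and the inequality to Chen [C] and Chen–Cheng [CC]. Gimeno and Palmer gave a partly unified proof of the two cases. Esteve and Palmer [EP] extended the inequality to Cartan–Hadamard manifolds of curvature at most $b<0$. In addition to the integral hypothesis, they assume that the immersion is proper and that $|B|<\kappa\coth\kappa r$ outside a compact set.

The proofs I know that cover the hyperbolic case [CC, GP, EP] apply Gauss–Bonnet to the extrinsic balls $D_t$. This has three costs.

1. The $D_t$ must be known to be relatively compact, so properness is assumed or quoted from [A2, MS, O].
2. The geodesic curvature of $\partial D_t$ contains a term in $B$ that has no sign and must be estimated.
3. One must compare $\chi(D_t)$ with $\chi(P)$. In [GP] this uses the pointwise decay estimates for $B$ from [A2, O] and Morse theory.

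### What is new

The proof below needs none of these three steps, and it treats $b=0$ and $b<0$ together. It gives a stronger statement with no extra work.

**Theorem 1.** *Let $N$ be complete and simply connected, with sectional curvature at most $b\le0$. Suppose that*
$$E:=\frac1{2\pi}\int_P(b-K)<\infty .$$
*Then $P$ has finite topological type, $\varphi$ is proper, and for every $o\in N$,*
$$\Theta\le\chi(P)+E .$$

By the Gauss equation,
$$b-K=\bigl(b-K_N(TP)\bigr)+\tfrac12|B|^2\ge0. \tag{2}$$
In a space form of curvature $b$ we therefore have $E=\frac1{4\pi}\int_P|B|^2$, so Theorem 1 contains Theorem A. It also removes properness, the pointwise bound on $B$, and the restriction $b<0$ from [EP, Theorem 1.1].

The idea is to take any compact piece of $D_t$ and let it grow at unit speed *inside $P$*. The growing sets are compact by completeness, and at time $s$ they lie in $D_s$. Minimality bounds the first derivative of their area from below. Gauss–Bonnet bounds the second derivative from above, with no boundary term in $B$. Comparing the two bounds proves the theorem.

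Both bounds are classical, and we prove them in Section 2. Beyond them, the proof uses only textbook facts: the Hopf–Rinow, Cartan–Hadamard, Hessian comparison, divergence and Gauss–Bonnet theorems, the coarea formula, and the topology of compact surfaces.

## 2. Two classical inequalities

In Sections 2 and 3, $N$ is as in Theorem 1.

The first lemma is the computation behind the monotonicity formula; compare [A1, Pa]. What matters here is that it applies to any domain, not just to extrinsic balls.

**Lemma 2.** *Let $\Omega\subset P$ be a compact subsurface with piecewise smooth boundary, and suppose $r\le s$ on $\Omega$. Then*
$$V'(s)\,|\Omega|\le V(s)\,\operatorname{length}(\partial\Omega).$$
*In particular, $P$ is not compact.*

*Proof.* Put $h=V''/V'$ and $f=V/V'$, so that $f'+fh=1$. Explicitly, $f(r)$ is $r/2$ or $\kappa^{-1}\tanh(\kappa r/2)$. Hence $0<f'\le\frac12\le fh$, and $Z=f(r)\nabla^N r$ is a smooth vector field on $N$.

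Hessian comparison gives $\operatorname{Hess}^N r\ge h(r)(g_N-dr^2)$. Taking the trace over $TP$, we get
$$\operatorname{div}_P Z\ \ge\ f'|\nabla^P r|^2+fh\,(2-|\nabla^P r|^2)\ \ge\ f'+fh=1 .$$
Since $P$ is minimal, $\operatorname{div}_PZ$ is the divergence of the tangential part of $Z$. With $\nu$ the outward conormal,
$$|\Omega|\le\int_{\partial\Omega}\langle Z,\nu\rangle\le f(s)\operatorname{length}(\partial\Omega).$$
If $P$ were compact, the choice $\Omega=P$ would give $|P|=0$. ∎

The second lemma is the inequality of Fiala [F] and Hartman [Ha]; see also [SST]. In general it requires a study of the cut locus. We need it only for finite sets, and $K\le0$ by (2), so a direct proof is short.

For a nonempty finite set $F\subset P$ and $\tau>0$, put
$$\rho=\operatorname{dist}_P(\cdot,F),\qquad F_\tau=\{\rho\le\tau\},\qquad L(\tau)=\operatorname{length}\{\rho=\tau\}.$$
Each $F_\tau$ is compact because $P$ is complete.

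**Lemma 3.** *The function $L$ is continuous, and $\frac{d}{d\tau}|F_\tau|=L(\tau)$. Except for finitely many $\tau$ in each bounded interval, $F_\tau$ is a subsurface with piecewise smooth boundary $\{\rho=\tau\}$, the function $L$ is smooth near $\tau$, and*
$$L'(\tau)\le 2\pi\chi(F_\tau)-\int_{F_\tau}K .$$

*Proof.* Call the lifts of the points of $F$ to the universal cover of $P$ *centres*. A bounded set contains finitely many centres. Since $K\le0$, the distance $d_q$ from a centre $q$ is smooth away from $q$. The function $\rho$ lifts to $\min_q d_q$, and near a point $x$ only the centres nearest to $x$ affect this minimum. Distinct centres equidistant from $x$ give distinct unit vectors $\nabla d_q(x)$, because $q=\exp_x(-d_q(x)\nabla d_q(x))$.

*Exceptional radii.* Call a point exceptional if it has at least three nearest centres, or two whose gradients are opposite. In the second case it is the midpoint of those two centres. For three distinct centres, the closed set $\{d_q=d_{q'}=d_{q''}\}$ is discrete. Indeed, three distinct points of the unit circle are not collinear, so $(d_q-d_{q'},\,d_q-d_{q''})$ is a local diffeomorphism at each point of that set.

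Hence each compact set $F_T$ contains finitely many exceptional points. We discard the values of $\rho$ at exceptional points.

*The inequality.* Let $\tau$ be any remaining value. Near each point of $\{\rho=\tau\}$, either $\rho=d_q$, or $\rho=\min(d_q,d_{q'})$ and $(d_q,d_{q'})$ are local coordinates. So $\partial F_\tau=\{\rho=\tau\}$ consists of finitely many smooth arcs and closed curves. They vary smoothly with $\tau$ and move with unit normal speed.

At a corner, let $\theta\in(0,\pi)$ be the angle between the outward normals $\nu=\nabla d_q$ and $\nu'=\nabla d_{q'}$. The interior angle of $F_\tau$ there is $\pi+\theta$. The velocity $w$ of the corner satisfies $\langle w,\nu\rangle=\langle w,\nu'\rangle=1$, so $w=(\nu+\nu')/(1+\cos\theta)$. Its tangential components shorten each of the two adjacent arcs at the rate $\sin\theta/(1+\cos\theta)=\tan(\theta/2)$. The first variation of length and Gauss–Bonnet now give
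$$L'=\int_{\partial F_\tau}k_g-\sum_i2\tan\frac{\theta_i}2\ \le\ \int_{\partial F_\tau}k_g-\sum_i\theta_i\ =\ 2\pi\chi(F_\tau)-\int_{F_\tau}K .$$

*Continuity.* In the universal cover, two circles of equal radius about distinct centres either meet only at the midpoint of the centres or are transversal. So for every $\tau>0$, only finitely many points of $\{\rho=\tau\}\subset P$ have more than one nearest centre.

Choose one lift $q$ of each point of $F$, and write the metric in polar coordinates about $q$ as $d\tau^2+J_q^2\,d\xi^2$. Then
$$L(\tau)=\sum_q\int_{S^1}J_q(\tau,\xi)\,\mathbf 1\{q\text{ is a nearest centre to }\exp_q(\tau\xi)\}\,d\xi .$$
At any given $\tau$, the indicator is locally constant in $\tau$ for all but finitely many $\xi$. So $L$ is continuous by dominated convergence. Finally, $|\nabla\rho|=1$ almost everywhere, and the coarea formula gives $|F_\tau|=\int_0^\tau L$. ∎

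## 3. Proof of Theorem 1

Let $\beta=\dim H_1(P)$, which may a priori be infinite. Homology has coefficients in $\mathbb Z/2$.

### The main estimate

Fix $t$ with $D_t\neq\emptyset$, a nonempty compact set $C\subset D_t$, and an integer $k$ with $0\le k\le\beta$. We claim that
$$k+\frac{|C|}{V(t)}\le 1+E. \tag{3}$$

Choose $\varepsilon>0$ with $r<t-\varepsilon$ on $C$, and a finite set $F\subset C$ with $C\subset F_\varepsilon$. For $s\ge t$ put
$$\Omega_s=F_{s-t+\varepsilon},\qquad A(s)=|\Omega_s|,\qquad W=VA'-V'A .$$
By Lemma 3, $W$ is continuous, and it is smooth off a locally finite set of exceptional values.

We have $C\subset\Omega_t$. We also have $\Omega_s\subset D_s$, because $r$ is $1$-Lipschitz on $P$. Lemma 2 therefore gives $W\ge0$ at the non-exceptional values, and by continuity everywhere. Thus $A/V$ is nondecreasing, and
$$\frac{A(s)}{V(s)}\ge\frac{|C|}{V(t)}\qquad(s\ge t). \tag{4}$$

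For large $s$, the set $\Omega_s$ is connected, being a union of intrinsic balls that all contain $F$. It also contains $k$ fixed cycles that are independent in $H_1(P)$, and hence in $H_1(\Omega_s)$. Its boundary is nonempty because $P$ is not compact. So for large non-exceptional $s$,
$$\chi(\Omega_s)=1-\dim H_1(\Omega_s)\le1-k .$$
For these $s$, Lemma 3 and (2) give
$$A''+bA\le2\pi\chi(\Omega_s)+\int_{\Omega_s}(b-K)\le2\pi(1-k+E).$$
Using (1) and (4), we obtain
$$W'=V\,(A''+bA)-2\pi A\ \le\ 2\pi V(s)\Bigl(1+E-k-\frac{|C|}{V(t)}\Bigr).$$
If (3) failed, the bracket would be a negative constant, and $W$ would tend to $-\infty$. This contradicts $W\ge0$, so (3) holds.

Taking suprema in (3) over $C$, $t$ and $k$ gives
$$\beta+\Theta\le1+E. \tag{5}$$
In particular, $\beta$ and $\Theta$ are finite.

### Finite topological type

It is standard that a connected noncompact surface with $\beta<\infty$ is a closed surface with finitely many punctures, and that $\chi(P)=1-\beta$. So (5) is exactly $\Theta\le\chi(P)+E$.

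For completeness we recall the argument. Exhaust $P$ by compact connected subsurfaces $S_j\subset\operatorname{int}S_{j+1}$ such that no component of $P\setminus S_j$ is relatively compact. Then $H_2(P,S_j)=0$, so $H_1(S_j)$ injects into $H_1(P)$ and $\chi(S_j)\ge1-\beta$.

Each component of $S_{j+1}\setminus\operatorname{int}S_j$ meets both $\partial S_j$ and $\partial S_{j+1}$. It therefore has $\chi\le0$, with equality only for an annulus. Since $\chi(S_j)$ is bounded below, all these components are annuli for large $j$. Hence $P$ is some $S_j$ with a half-infinite cylinder attached to each boundary circle.

### Properness

Let $p\in P$, and apply Lemmas 2 and 3 with $F=\{p\}$ and with $\varphi(p)$ in place of $o$. They show that $|F_\tau|/V(\tau)$ is nondecreasing. It tends to $1$ as $\tau\to0$, so every intrinsic unit ball has area at least $V(1)$.

If some $D_t$ were unbounded in $P$, then $D_{t+1}$ would contain infinitely many disjoint intrinsic unit balls. This is impossible, because $|D_{t+1}|\le\Theta V(t+1)<\infty$. So every $D_t$ is bounded in $P$, and hence relatively compact. This completes the proof of Theorem 1, and with it Theorem A. ∎

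The inequality is sharp in every space form of curvature $b\le 0$: a totally geodesic plane through $o$ has $\Theta=\chi=1$ and $E=0$.

## 4. Complement: the defect in hyperbolic space

Gimeno and Palmer also express the defect in Theorem A, for $N=\mathbb H^n(b)$, as a limit of boundary terms on $\partial D_t$ [GP, Theorem B]. We record how that companion identity follows. It concerns every large extrinsic circle, so here we quote, as they do, de Oliveira's theorem [O]: *if $P$ is a complete minimal surface in $\mathbb H^n(b)$ with $\int_P|B|^2<\infty$, then $|B|\to0$ at infinity.* Nothing above depends on this section, and no novelty is claimed for it.

At a critical point of $r$ on $P$,
$$\operatorname{Hess}^P r=h(r)\,g_P+\langle B,\nabla^\perp r\rangle,\qquad h(r)=\kappa\coth\kappa r>\kappa .$$
So above some level every critical point is a nondegenerate minimum. By Morse theory, such a point would create a component of $D_t$ that never merges with the others. Since $P$ is connected, there are no critical points at high levels, and $\chi(D_t)=\chi(P)$ for large $t$.

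Put $a(t)=|D_t|$, and let $T$ be a unit tangent to $\partial D_t$. For large $t$,
$$a'=\int_{\partial D_t}\frac1{|\nabla^Pr|},\qquad k_g=\frac{h+\langle B(T,T),\nabla^\perp r\rangle}{|\nabla^Pr|}.$$
By (1), $hV(a/V)'=ha'+ba-2\pi a/V$. Gauss–Bonnet on $D_t$ therefore reads
$$hV\Bigl(\frac aV\Bigr)'+\int_{\partial D_t}\frac{\langle B(T,T),\nabla^\perp r\rangle}{|\nabla^Pr|}=2\pi\chi(P)+\frac12\int_{D_t}|B|^2-2\pi\frac aV .$$
By (4) and the inclusion $\Omega_s\subset D_s$, the ratio $a/V$ is nondecreasing, so it tends to $\Theta$. Thus, for the given point $o$, the left side has a finite limit $G_b(P)$ as $t\to\infty$, and
$$-\chi(P)=\frac1{4\pi}\int_P|B|^2-\Theta-\frac1{2\pi}G_b(P).$$
Theorem 1 gives $G_b(P)\ge0$.

## References

[A1] M. T. Anderson, *Complete minimal varieties in hyperbolic space*, Invent. Math. 69 (1982), 477–494.

[A2] M. T. Anderson, *The compactification of a minimal submanifold in Euclidean space by the Gauss map*, IHÉS preprint, 1984.

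[C] Q. Chen, *On the area growth of minimal surfaces in $\mathbb H^n$*, Geom. Dedicata 75 (1999), 263–273.

[CC] Q. Chen and Y. Cheng, *Chern–Osserman inequality for minimal surfaces in $\mathbb H^n$*, Proc. Amer. Math. Soc. 128 (2000), 2445–2450.

[CO] S.-S. Chern and R. Osserman, *Complete minimal surfaces in Euclidean $n$-space*, J. Analyse Math. 19 (1967), 15–34.

[CY] Q. Chen and W. Yang, *Chern–Osserman type equality for complete surfaces in $\mathbb R^n$*, arXiv:1703.07543.

[EP] A. Esteve and V. Palmer, *The Chern–Osserman inequality for minimal surfaces in a Cartan–Hadamard manifold with strictly negative sectional curvatures*, Ark. Mat. 52 (2014), 61–92; arXiv:1104.5417.

[F] F. Fiala, *Le problème des isopérimètres sur les surfaces ouvertes à courbure positive*, Comment. Math. Helv. 13 (1940/41), 293–346.

[FS] E. Florit-Simon, *Equivalence of intrinsic and extrinsic area bounds for minimal surfaces*, arXiv:2605.06468.

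[GP] V. Gimeno and V. Palmer, *Extrinsic isoperimetry and compactification of minimal surfaces in Euclidean and Hyperbolic spaces*, arXiv:1011.5380.

[Ha] P. Hartman, *Geodesic parallel coordinates in the large*, Amer. J. Math. 86 (1964), 705–727.

[Hu] A. Huber, *On subharmonic functions and differential geometry in the large*, Comment. Math. Helv. 32 (1957), 13–72.

[JM] L. P. Jorge and W. H. Meeks III, *The topology of complete minimal surfaces of finite total Gaussian curvature*, Topology 22 (1983), 203–221.

[MS] S. Müller and V. Šverák, *On surfaces of finite total curvature*, J. Differential Geom. 42 (1995), 229–258.

[O] G. de Oliveira Filho, *Compactification of minimal submanifolds of hyperbolic space*, Comm. Anal. Geom. 1 (1993), 1–29.

[Pa] V. Palmer, *Isoperimetric inequalities for extrinsic balls in minimal submanifolds and their applications*, J. London Math. Soc. (2) 60 (1999), 607–616.

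[S] K. Shiohama, *Total curvatures and minimal areas of complete open surfaces*, Proc. Amer. Math. Soc. 94 (1985), 310–316.

[SST] K. Shiohama, T. Shioya and M. Tanaka, *The Geometry of Total Curvature on Complete Open Surfaces*, Cambridge Tracts in Mathematics 159, Cambridge University Press, 2003.
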